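\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\La}{\operatorname{La}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\title{The second-order term for $r$-fork-free families\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is $r$-fork-free when each member has at most
$r-1$ proper supersets in the family. Zhan, Lu and Zhao recently showed
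that, for fixed $r\ge2$, the largest such family has
\[
 \binom{n}{\lfloor n/2\rfloor}\left(1+\frac{2(r-1)}{n}+o(n^{-1})\right)
\]
members. We give a short, self-contained proof. We keep their rule for
selecting sets by an ordered list of disjoint blocks, but use an explicit
list, with $\lfloor\varepsilon2^m/m^r\rfloor$ blocks of each size $m$ up to
a cutoff. One double count then reduces the lower bound to the facts that
$\sum 1/m$ diverges and $\sum_{s\ge m}1/s^2\le2/m$. No modular sums,
recurrences or adaptive choices are needed.
\end{abstract}

\section{Introduction}

Write $2^{[n]}$ for the family of all subsets of $[n]=\{1,\ldots,n\}$ and
$\binom{[n]}t$ for its $t$-th level, the family of $t$-element subsets. Set
$M_n=\binom n{\lfloor n/2\rfloor}$. The starting point of the subject is
that no antichain is larger than a middle level.

\begin{theorem}[Sperner~\cite{Sperner}]
If no member of $\cF\subseteq2^{[n]}$ contains another, then $|\cF|\le M_n$.
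\end{theorem}

A natural relaxation allows each member a bounded number of supersets. For
an integer $r\ge2$, call $\cF\subseteq2^{[n]}$ \emph{$r$-fork-free} if every
member of $\cF$ has at most $r-1$ proper supersets in $\cF$, and let
$\La(n,V_r)$ be the largest size of such a family. We always regard $r$ as a
constant. The first result concerned $r=2$.

\begin{theorem}[Katona and Tarj\'an~\cite{KT}]
We have
\[
 1+\frac1n+O(n^{-2})\le\frac{\La(n,V_2)}{M_n}\le1+\frac2n.
\]
\end{theorem}

For general $r$, the lower bound below is due to Thanh and the upper bound
to De Bonis and Katona.

\begin{theorem}[Thanh~\cite{Thanh}; De Bonis and Katona~\cite{DK}]
For fixed $r\ge2$,
\[
 1+\frac{r-1}n+O_r(n^{-2})\le\frac{\La(n,V_r)}{M_n}
 \le1+\frac{2(r-1)}n+O_r(n^{-2}).
\]
\end{theorem}

Both lower bounds use a whole middle level, together with those sets of the
next level whose element sum lies in a suitable residue class, as in the
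codes of Graham and Sloane~\cite{GS}. Zhan, Lu and Zhao closed the remaining
gap of a factor of two.

\begin{theorem}[Zhan, Lu and Zhao~\cite{ZLZ}]\label{thm:main}
For fixed $r\ge2$ and $n\to\infty$,
\[
 \La(n,V_r)=M_n\left(1+\frac{2(r-1)}n+o(n^{-1})\right).
\]
\end{theorem}

Their construction starts from an ordered list of disjoint blocks. The
first block that a set nearly contains decides whether the set is selected,
and a condition on sums modulo $n$ is used when there is no such block. They
count the family by expanding differences of binomial coefficients. This
leads to signed sums, which they follow through recurrences for four
parameters. The blocks are then chosen adaptively, in stages, under a bound
on the drift of one parameter.

We give a simpler proof of Theorem~\ref{thm:main}. The first-block rule and
the idea of letting the block sizes grow come from~\cite{ZLZ}, and our
family is theirs with the modular part omitted. (The use of disjoint blocks
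also recalls the tribes function of Ben-Or and Linial~\cite{BL}.) Two steps
are new. First, we find the size of the family by counting edges between
the two levels, the classical device of Sperner's proof. This exhibits a
gain of exactly $r-1$ for almost every set of the lower level, and a loss
that has a simple combinatorial description. Second, this description
suggests an explicit list of blocks, for which a union bound controls the
loss. These two steps replace the expansions, the recurrences and the
adaptive procedure.

Section~\ref{sec:construction} describes the family, and
Section~\ref{sec:counting} carries out the double count.
Section~\ref{sec:sizes} specifies the blocks and proves
Theorem~\ref{thm:main}. For completeness it includes a proof of the known
upper bound, which is quoted in~\cite{ZLZ}.

\section{Construction}\label{sec:construction}

Put $k=r-1$ and $h=\lfloor n/2\rfloor+1$. Let $X_1,\ldots,X_\ell$ be
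pairwise disjoint subsets of $[n]$, called \emph{blocks}. Given
$S\subseteq[n]$, say that $X_i$ is \emph{dense} in $S$ if
$|X_i\setminus S|\le k$, and \emph{very dense} in $S$ if
$|X_i\setminus S|<k$. The dense block of least index, if there is one, is
the \emph{leading block} of $S$. Split $2^{[n]}$ into three classes:
\begin{align*}
 \cU&=\{S:\text{$S$ misses fewer than $k$ elements of its leading block}\},\\
 \cW&=\{S:\text{$S$ misses exactly $k$ elements of its leading block}\},\\
 \cV&=\{S:\text{$S$ has no leading block}\}.
\end{align*}
The family we use is
\[
 \cF=\left(\binom{[n]}{h-1}\setminus\cU\right)
     \cup\left(\binom{[n]}h\cap\cU\right).
\]
The next lemma describes how adding one element can move a set into or out
of $\cU$.

\begin{lemma}\label{lem:edges}
Let $A\subseteq[n]$, $x\in[n]\setminus A$ and $B=A\cup\{x\}$.
\begin{enumerate}
 \item[(a)] If $A\notin\cU$, then $B\in\cU$ if and only if $A\in\cW$ and $x$
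 lies in the leading block of $A$.
 \item[(b)] If $A\in\cU$ and $B\notin\cU$, then $B$ has a leading block,
 this block contains $x$, and some later block is very dense in $B$.
\end{enumerate}
In particular, $\cF$ is $r$-fork-free.
\end{lemma}

\begin{proof}
(a) If $A\in\cW$ and $x$ lies in its leading block, then adding $x$ makes
this block very dense and does not affect the earlier blocks. So $B\in\cU$.
Conversely, let $B\in\cU$ have leading block $X_i$. Then $X_i$ is dense in
$A$ and no earlier block is, so $X_i$ is also the leading block of $A$. As
$A\notin\cU$, we get $|X_i\setminus A|=k>|X_i\setminus B|$. Hence $A\in\cW$
and $x\in X_i$.

(b) The leading block $X_i$ of $A$ is still very dense in $B$. Thus $B$ has
a leading block $X_j$ with $j\le i$, and $j\ne i$ because $B\notin\cU$.
Since $X_j$ is dense in $B$ but not in $A$, it contains $x$.

By (a), an $(h-1)$-set in $\cF$ has exactly $k$ proper supersets in $\cF$ if
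it lies in $\cW$, and none otherwise. An $h$-set has none. So $\cF$ is
$r$-fork-free.
\end{proof}

\section{Counting edges}\label{sec:counting}

Guided by Lemma~\ref{lem:edges}(b), put $w(S)=|X_j|$ if $S$ has leading
block $X_j$ and some later block is very dense in $S$. Put $w(S)=0$ in all
other cases. Let $X=X_1\cup\cdots\cup X_\ell$ and $d=|X|$. For a uniformly
random subset $R$ of $X$, define
\[
 u=\mathbb P(R\in\cU),\qquad v=\mathbb P(R\in\cV),\qquad
 \gamma=\mathbb E\,w(R).
\]
These numbers depend only on $r$ and the list of block sizes.

\begin{proposition}\label{prop:count}
If the blocks are fixed and $n\to\infty$, then
\[
 |\cF|\ge M_n\left(1+\frac2n\bigl(k(1-u-v)-u-\gamma-o(1)\bigr)\right).
\]
\end{proposition}

\begin{proof}
Let $\cU_t$ and $\cW_t$ consist of the $t$-sets in $\cU$ and $\cW$,
respectively. Then $|\cF|-M_n=|\cU_h|-|\cU_{h-1}|$.

An \emph{edge} is a pair $A\subset B$ of subsets of $[n]$ with $|A|=h-1$ and
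$|B|=h$. There are $h|\cU_h|$ edges whose upper end is in $\cU$, and
$(n-h+1)|\cU_{h-1}|$ whose lower end is in $\cU$. In the difference of these
numbers, the edges with both ends in $\cU$ cancel. By
Lemma~\ref{lem:edges}(a), exactly $k|\cW_{h-1}|$ edges have only their upper
end in $\cU$. By Lemma~\ref{lem:edges}(b), each $h$-set $B$ lies on at most
$w(B)$ edges that have only their lower end in $\cU$. Therefore
\[
 h|\cU_h|-(n-h+1)|\cU_{h-1}|\ge k|\cW_{h-1}|-\sum_{|B|=h}w(B).
\]
Since $n-h+1\ge h-1$, it follows that
\begin{equation}\label{eq:count}
 h\bigl(|\cF|-M_n\bigr)\ge k|\cW_{h-1}|-|\cU_{h-1}|-\sum_{|B|=h}w(B).
\end{equation}

The class of a set $S$ and the value $w(S)$ depend only on $S\cap X$. For
$t\in\{h-1,h\}$ and $P\subseteq X$, the proportion of $t$-sets $S$ with
$S\cap X=P$ is
\begin{equation}\label{eq:trace}
 \frac{(t)_{|P|}\,(n-t)_{d-|P|}}{(n)_d},
\end{equation}
where $(z)_j=z(z-1)\cdots(z-j+1)$. This tends to $2^{-d}=\mathbb P(R=P)$,
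because $t/n\to1/2$. As $\binom nh\le\binom n{h-1}=M_n$, the right side
of~\eqref{eq:count} is at least
$M_n\bigl(k(1-u-v)-u-\gamma-o(1)\bigr)$. Now divide by $h=n/2+O(1)$.
\end{proof}

\section{Block sizes}\label{sec:sizes}

It remains to make $u$, $v$ and $\gamma$ small at the same time. We arrange
that the expected numbers of dense and of very dense blocks of a large size
$m$ are of order $\varepsilon/m$ and $\varepsilon/m^2$, respectively.

\begin{lemma}\label{lem:sizes}
Let $\varepsilon>0$. For each $m=r,r+1,\ldots,L$ take
\[
 N_m=\left\lfloor\frac{\varepsilon\,2^m}{m^r}\right\rfloor
\]
blocks of size $m$, and list all the blocks in nondecreasing order of size.
Then $u\le2\varepsilon$ and $\gamma\le4\varepsilon$. If $L$ is large enough
in terms of $r$ and $\varepsilon$, then also $v\le\varepsilon$.
\end{lemma}

\begin{proof}
A block of size $s\ge2$ is very dense in $R$ with probability
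\[
 2^{-s}\sum_{i=0}^{r-2}\binom si\le2^{-s}\sum_{i=0}^{r-2}s^i
 \le2^{-s}\cdot2s^{r-2}.
\]
So for every $m\ge2$, the union bound gives
\begin{equation}\label{eq:tail}
 \mathbb P(\text{some block of size at least $m$ is very dense in $R$})
 \le\sum_{s\ge m}\frac{2\varepsilon}{s^2}\le\frac{4\varepsilon}m.
\end{equation}
Taking $m=2$ shows that $u\le2\varepsilon$.

Whether $X_j$ is the leading block of $R$ depends only on
$R\cap(X_1\cup\cdots\cup X_j)$, so this event is independent of the part of
$R$ in the later blocks. All of those blocks have size at least $|X_j|$.
By~\eqref{eq:tail},
\[
 \gamma\le\sum_{j=1}^{\ell}
 \mathbb P(\text{$X_j$ is the leading block of $R$})
 \cdot|X_j|\cdot\frac{4\varepsilon}{|X_j|}\le4\varepsilon.
\]

Finally, a block of size $m$ is dense in $R$ with probability at least
$\binom mk2^{-m}$, independently of the other blocks. Hence
\begin{equation}\label{eq:v}
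 v\le\exp\left(-\sum_{m=r}^LN_m\binom mk2^{-m}\right).
\end{equation}
As $m\to\infty$, the $m$-th term of the sum is asymptotic to
$\varepsilon/(k!\,m)$. The harmonic series diverges, so $v\to0$ as
$L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\varepsilon>0$, fix blocks as in Lemma~\ref{lem:sizes} with
$v\le\varepsilon$. They fit inside $[n]$ for all large $n$. By
Lemma~\ref{lem:edges} and Proposition~\ref{prop:count},
\[
 \La(n,V_r)\ge|\cF|\ge
 M_n\left(1+\frac2n\bigl(k(1-3\varepsilon)-6\varepsilon-o(1)\bigr)\right).
\]
Since $\varepsilon$ is arbitrary and $k=r-1$, this proves the lower bound.

The upper bound is due to De Bonis and Katona~\cite{DK}. In the form needed
here it follows from a standard use of Lubell's chain
method~\cite{Lubell}. Let $n$ be large. Take any $r$-fork-free family,
discard its members of size greater than $n/2+n^{2/3}$, and call the rest
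$\cG$. The Chernoff bound
$\mathbb P(\operatorname{Bin}(n,1/2)\ge n/2+a)\le e^{-2a^2/n}$, valid for
$a\ge0$, shows that at most $2^ne^{-2n^{1/3}}=o(M_n/n)$ sets are discarded.

A uniformly random maximal chain of $2^{[n]}$ contains a given $A\in\cG$
with probability $\binom n{|A|}^{-1}\ge1/M_n$. Let $B\in\cG$ be a proper
superset of $A$. Since $B\ne[n]$, the conditional probability that the chain
also contains $B$ is $\binom{n-|A|}{|B|-|A|}^{-1}\le1/(n-|A|)$. There are at
most $k$ such sets $B$. So $A$ is the largest member of $\cG$ on the chain
with probability at least
\[
 \frac1{M_n}\left(1-\frac{k}{n/2-n^{2/3}}\right).
\]
These events are disjoint for distinct $A\in\cG$. Hence
$|\cG|\le M_n\bigl(1+2k/n+O_r(n^{-4/3})\bigr)$, which completes the proof.
\end{proof}

\begin{remark}
Because the blocks are explicit, the same argument gives a rate of
convergence. For large $n$, take $L=\lfloor\frac13\log_2n\rfloor$ and
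$\varepsilon=k!\,(\log\log L)/\log L\le1$. The $m$-th term of the sum
in~\eqref{eq:v} equals $\varepsilon/(k!\,m)+O_r(m^{-2})$ uniformly in
$\varepsilon\le1$, so $v=O_r(L^{-\varepsilon/k!})=O_r(\varepsilon)$. Also
$d\le2^{L+1}\le2n^{1/3}$, so~\eqref{eq:trace} equals
$2^{-d}(1+O(d^2/n))=2^{-d}(1+O(n^{-1/3}))$ uniformly in $P$. The right side
of~\eqref{eq:count} is therefore at least $M_n(k-O_r(\varepsilon))$. Thus
the term $o(n^{-1})$ in Theorem~\ref{thm:main} can be replaced by
\[
 O_r\left(\frac{\log\log\log n}{n\log\log n}\right).
\]
\end{remark}

\section*{Declaration of AI use}
This paper, including its proofs, was written by an AI system.

\end{document}
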